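\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{{\mathcal H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{On the topological type of a plane curve singularity and the Poincar\'e series of its ideals
\footnote{Math. Subject Class. 14B05, 14H20, 14C05, 20F36.
Keywords: plane curve singularities, Poincar\'e series, Hilbert schemes, Hecke algebras, topological type.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C=\{f=0\}$ be a germ of a complex plane curve, possibly reducible and non-reduced, and let $x$ be a coordinate which does not divide $f$. Let $P_f$ be the generating series of the Euler characteristics of the spaces of ideals $I$ of the local ring of $C$ with a given colength and a given isomorphism class of the module $I/xI$. (For a reduced curve the principal ideals contribute the monodromy zeta function, which does not determine the topology.) We prove that $P_f$ determines the topological type of $C$. No symmetry is assumed and the branches are not labelled. A specialization of $P_f$ to a polynomial in four variables already suffices, whatever the number of branches. As a consequence, an algebraic link is determined by those Hecke algebra characters of its braid which correspond to Young diagrams with at most three rows.
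\end{abstract}

\section{Introduction}\label{sec1}

The topological type of a reduced plane curve singularity is determined by the Alexander polynomial of its link with one variable for each branch: \cite{Yamamoto}. Campillo, Delgado and Gusein-Zade identified this polynomial with the Poincar\'e series of the valuations defined by the branches: \cite{Duke}. If one does not tell the branches apart, one is left with the monodromy zeta function $\zeta(t)$, and the topological type is in general lost. In \cite{Sym} the same authors showed that one variable per orbit is enough when the branches are permuted by a group of known order. They also showed that the symmetry is needed, even if all the branches are smooth.

The function $\zeta(t)$ is the integral, with respect to the Euler characteristic, of $t^{\dim R/I}$ over the {\em principal\/} ideals $I$ of finite colength of the local ring $R$ of the curve: \cite{Duke}, \cite[Section~3]{OS}. Here we show that the lost information is carried by the other ideals.

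Let $f\in\C[[x]][y]$ be a Weierstrass polynomial of degree $n$, not necessarily reduced, and let $R=\C[[x,y]]/(f)$. An ideal $I\subset R$ of finite colength is a free $\C[[x]]$-module of rank $n$. Therefore
$$
I/xI\cong\C[y]/(y^{\mu_1})\oplus\cdots\oplus\C[y]/(y^{\mu_m}),
$$
where $\mu=\mu(I)$ is a partition of $n$ and $m$ is the minimal number of generators of $I$. The {\it Poincar\'e series of ideals\/} is the integral over the punctual Hilbert schemes of the curve
\begin{equation}\label{defP}
P_f=\int t^{\dim R/I}\,u_{\mu_1}\cdots u_{\mu_m}\,d\chi\ \in\ \Z[[t]][u_1,\ldots,u_n].
\end{equation}
Its definition involves neither the branches nor a resolution. For a reduced $f$ the coefficient of $u_n$ is $\zeta(t)$. We regard $P_f$ as a symmetric function of degree $n$ in variables $z_1,z_2,\ldots$ by the invertible substitution
\begin{equation}\label{subst}
1+\sum_{k\ge1}u_kU^k=\prod_i\frac{1-tz_iU}{1-z_iU}\,.
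\end{equation}
After this substitution $P_f$ turns out to be a polynomial in $t$. For example, in terms of Schur functions, $P_f=s_{(2)}+(-t)^ks_{(1,1)}$ for $f=y^2-x^k$.

The main result (Theorem~\ref{theo2}) says that {\em $P_f$ is a complete topological invariant\/} of the curve $\{f=0\}$ considered together with the line $\{x=0\}$. This remains true if one puts $z_4=z_5=\ldots=0$. In particular, for a line transversal to the curve, one polynomial in $t,z_1,z_2,z_3$ determines, and is determined by, the topological type of an arbitrary germ. The proof gives an algorithm. One removes a twist from the polynomial and factors the result, and the factors are the polynomials of the curves which appear at the next step of the Newton algorithm. The key fact is that these factors are irreducible. The zeta function, in contrast, falls apart into binomials, and one cannot tell which of them belong to the same part of the curve.

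For a reduced curve the Schur coefficients of $P_f$ are the Hecke algebra characters of the braid formed by the roots of $f$. Thus the characters with at most three rows determine an algebraic link (Section~\ref{sec5}). One cannot bound, in addition, the number of boxes below the first row (Section~\ref{sec6}).

\medskip

Integrals over all ideals were related to links by Oblomkov and Shende \cite{OS}. They conjectured that the integral of $t^{\dim R/I}(1-v)^m$ is the HOMFLY polynomial, and this was proved by Maulik \cite{Maulik}. The refinement (\ref{defP}) is equivalent to the Euler characteristics of the parabolic Hilbert schemes studied in \cite{GSV, KTrinh}, where a relation with invariants of braids is proposed. These papers aim at computing the series from the topology; we are concerned with the converse.

The converse needs a recursion for $P_f$ (Theorem~\ref{theo1}). Its shape is not new. It is that of the cabling formula of Rosso and Jones \cite{RJ, MM}, used for algebraic links in \cite{Maulik}, and recursions of this kind for irreducible curves appear in \cite{KTsai, Branches}. We need it for all curves, so we give a direct proof in Sections~\ref{sec2} and~\ref{sec3}. The proof uses real filtrations by lattices, as in \cite{MP, GKM}, and the Hall algebra of constructible functions \cite{Riedtmann}. It does not use the theorem of Maulik. We do not decide whether the HOMFLY polynomial alone, or the diagrams with at most two rows alone, determine the topological type.

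\medskip

We use the notations of \cite{Macdonald}. The ring of symmetric functions over $\Q$ is $\Lambda$, and $p_k$, $h_k$, $s_\lambda$ are the power sums, the complete symmetric functions and the Schur functions. The latter are orthonormal for the scalar product $(\cdot,\cdot)$. The content of the box in the row $i$ and the column $j$ is $j-i$. For a partition $\lambda$ of $n$, let $\kappa(\lambda)$ be $\binom n2$ minus the sum of the contents of its boxes. It is zero for $\lambda=(n)$ and positive otherwise. For $r\in\R$ and a positive integer $a$ put
$$
\nabla^r s_\lambda=t^{r\kappa(\lambda)}s_\lambda,\qquad
(\psi_a g)(z_1,z_2,\ldots)=g(z_1^a,z_2^a,\ldots).
$$
Both operators are extended linearly over series in $t$; thus $\psi_a$ does not change $t$.

\section{Filtrations and integrals over them}\label{sec2}

Let $\eta_1,\ldots,\eta_n$ be the roots of $f$. They are Puiseux series in $x$ and are counted with multiplicities. Put $\rho(f)=\min\ord\eta_i\in(0,\infty]$ and $V=\C((x))[y]/(f)$. A {\it lattice\/} is a free $\C[[x]]$-submodule of $V$ of rank $n$.

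Let $r\le\rho(f)$ be a real number. An {\it $r$-filtration\/} is a decreasing family $L$ of lattices $L_\alpha$, $\alpha\in\R$, such that $L_\alpha=\bigcap_{\beta<\alpha}L_\beta$ and
$$
xL_\alpha=L_{\alpha+1},\qquad yL_\alpha\subset L_{\alpha+r},\qquad 1\in L_0 .
$$
Multiplication by $x$ identifies the space $M_\alpha=L_\alpha/\bigcup_{\beta>\alpha}L_\beta$ with $M_{\alpha+1}$. The points $\alpha\in\R/\Z$, taken with multiplicities $\dim M_\alpha$, are the {\it jumps\/} of $L$. There are $n$ of them.

There is a smallest $r$-filtration $L^0$. The lattice $L^0_\alpha$ is generated by the monomials $x^iy^j$ with $0\le j<n$, $i+jr\ge\alpha$, and the jumps are $0,r,\ldots,(n-1)r$. Put
$$
\deg L=\int_0^1\dim\left(L_\alpha/L^0_\alpha\right)d\alpha\ \ge 0 .
$$
The integrand is periodic and its values differ by at most $n$. Hence a bound on $\deg L$ confines each $L_\alpha$ between two fixed lattices, and the $r$-filtrations with given jumps and a given degree form a projective variety. Modulo $\Z$, the degree is the sum of the jumps minus $\binom n2r$.

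Let $Q_r$ be the quiver with the set of vertices $(\R/\Z)\sqcup\{*\}$, the arrows $\alpha\to\alpha+r$ and one arrow $*\to0$. An $r$-filtration defines a representation $\gr L$ of $Q_r$. The maps $M_\alpha\to M_{\alpha+r}$ are induced by $y$, the space $M_*$ is $\C$, and the last arrow sends $1$ to the class of $1$ in $M_0$. In any representation we denote the action of the arrows $\alpha\to\alpha+r$ by $y$.

Let $\HH_r$ be the space of $\Q$-valued constructible functions of the isomorphism class of a finite-dimensional representation of $Q_r$, supported on finitely many dimension vectors. It is an associative algebra with the product
$$
(\phi\cdot\psi)(M)=\int_{N\subset M}\phi(M/N)\,\psi(N)\,d\chi ,
$$
where $N$ runs through the subrepresentations. For $\phi\in\HH_r$ put
$$
\langle\phi\rangle_r=\int\phi(\gr L)\,t^{\deg L}\,d\chi ,
$$
the integral being taken over all $r$-filtrations. It is a finite sum of series from $t^c\Q[[t]]$, $c\ge0$.

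\begin{lemma}\label{lem1}
Fix $r\le\rho(f)$ and $\omega_1,\ldots,\omega_n\in\R/\Z$. Let $\eps,\eps_1,\ldots,\eps_n$ be real numbers close enough to $0$, with $r+\eps\le\rho(f)$. An $(r+\eps)$-filtration $L'$ with the jumps $\omega_i+\eps_i$ is the same as an $r$-filtration $L$ with the jumps $\omega_i$ together with a decreasing real filtration of each space $M_\alpha$ such that:
\begin{itemize}
\item the jumps of the filtration of $M_\alpha$ are the numbers $\eps_i$ with $\omega_i=\alpha$;
\item the maps $M_\alpha\to M_{\alpha+r}$ raise the filtration index by at least $\eps$;
\item the class of $1$ lies in the term of $M_0$ of index $0$.
\end{itemize}
The representation $\gr L'$ is the associated graded object of $\gr L$, and
$\deg L'=\deg L+\sum\eps_i-\binom n2\eps$.
\end{lemma}

\begin{proof}
Take $0<\gamma<1/3$ such that different points among $0$, $\omega_i$, $\omega_i+r$ are at a distance greater than $3\gamma$, and let $|\eps|,|\eps_i|<\gamma$. Describe $L'$ by the function $\nu'(g)=\max\{\alpha:g\in L'_\alpha\}$. For $g\ne0$ one can write $\nu'(g)=\nu(g)+e(g)$ in a unique way so that $\nu(g)\equiv\omega_i$ and $e(g)=\eps_i$ for some $i$. The function $\nu$ describes a family of lattices $L$ with the jumps $\omega_i$. At a jump $\alpha$ one has $M_\alpha=L'_{\alpha-\gamma}/L'_{\alpha+\gamma}$, and $e$ describes a filtration of this space. Conversely, these data give $L'$. By the choice of $\gamma$, the conditions $\nu'(yg)\ge\nu'(g)+r+\eps$ and $\nu'(1)\ge0$ are equivalent to the corresponding lexicographic inequalities for the pairs $(\nu,e)$. These are the conditions in the statement. The formula for the degree records the displacement of the jumps of $L$ and of $L^0$.
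\end{proof}

If $\psi\in\HH_r$ is supported on representations with $M_*=0$, let $\psi^\xi$ be its translate under the rotation $\alpha\mapsto\alpha+\xi$. We call two functions {\it separated\/} if the sets of vertices which occur in their supports are disjoint and are not joined by arrows. Separated functions commute.

\begin{lemma}\label{lem2}
Let $\phi$ be supported on representations with $\dim M_*=1$, and let $\psi$ be supported on representations of total dimension $k$ with $M_*=0$. Then $t^{-k\xi}\langle\phi\cdot\psi^\xi\rangle_r$ is a right continuous step function of $\xi\in\R$. Its increment at a point $\xi$ is $t^{-k\xi}\langle[\phi,\psi^\xi]\rangle_r$.
\end{lemma}

\begin{proof}
For a small $\delta\ne0$ the functions $\phi$ and $\psi^{\xi+\delta}$ are separated. Apply Lemma~\ref{lem1} with $\eps=0$, with $\eps_i=0$ for the jumps which belong to $\phi$, and with $\eps_i=\delta$ for those which belong to $\psi$. The additional datum is a subrepresentation of $\gr L$. If $\delta>0$, it is the part on which $\psi^\xi$ is evaluated. If $\delta<0$, it is the part on which $\phi$ is evaluated, and it contains the class of $1$. By the Fubini formula, $t^{-k\delta}\langle\phi\cdot\psi^{\xi+\delta}\rangle_r$ is equal to $\langle\phi\cdot\psi^\xi\rangle_r$ in the first case and to $\langle\psi^\xi\cdot\phi\rangle_r$ in the second one.
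\end{proof}

Let $e_*$ be the characteristic function of the one-dimensional representation at the vertex $*$. If $r$ is irrational, the quiver $Q_r$ without $*$ is a disjoint union of infinite oriented lines. Its indecomposable representations are the {\it strings\/} $\C\to\cdots\to\C$ with non-zero maps. Let $S_{\alpha,k}$ be the characteristic function of the string with the vertices $\alpha,\alpha+r,\ldots,\alpha+(k-1)r$.

\begin{lemma}\label{lem3}
For an irrational $r$ one has
\begin{equation}\label{comm}
[S_{\alpha,k},S_{\beta,l}]=\delta_{\beta,\alpha+kr}\,S_{\alpha,k+l}-\delta_{\alpha,\beta+lr}\,S_{\beta,k+l}.
\end{equation}
There is a linear map $\theta:\Lambda\to\HH_r$ such that $\theta(1)=e_*$ and
\begin{equation}\label{fock}
\sum_{\alpha\in\R/\Z}[\theta(g),S_{\alpha,k}]=\theta(g\,p_k).
\end{equation}
The function $\theta(s_\lambda)$ is supported on one dimension vector: it has $1$ at $*$, the number of boxes of $\lambda$ with the content $i$ at the vertex $ir$ ($i\in\Z$), and $0$ elsewhere. If the vertices $ir$ are labelled by $i$, this function does not depend on $r$.
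\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be supported on indecomposable representations, and let $M=M'\oplus M''$ with non-zero summands. The action of $\C^*$ on $M''$ by scalars shows that $(\phi\cdot\psi)(M)=\phi(M')\psi(M'')+\phi(M'')\psi(M')$. Thus $[\phi,\psi]$ is supported on indecomposable representations as well (cf. \cite{Riedtmann}). The subrepresentations of a string are its tails, and this gives (\ref{comm}). In the same way, for $e_i=S_{ir,1}$, one gets
\begin{equation}\label{serre}
[e_*,e_i]=0\quad(i\ne0),\qquad [[e_*,e_0],e_0]=0 ,
\end{equation}
since there are no indecomposable representations with these dimension vectors.

Let ${\mathfrak n}$ be the Lie algebra spanned by the matrix units $E_{ij}$, $i,j\in\Z$, $i<j$. By (\ref{comm}), the rule $\phi E_{i,i+k}=[\phi,S_{ir,k}]$ makes $\HH_r$ a right ${\mathfrak n}$-module. The space $\Lambda$ is also a right ${\mathfrak n}$-module. Namely, identify $s_\lambda$ with $v_{\lambda_1}\wedge v_{\lambda_2-1}\wedge v_{\lambda_3-2}\wedge\cdots$ and let $E_{ij}$ replace $v_i$ by $v_j$. Then $E_{i,i+1}$ adds a box with the content $i$, and $\sum_iE_{i,i+k}$ is the multiplication by $p_k$ by the Murnaghan--Nakayama rule. The module $\Lambda$ is generated by $1$, with the defining relations $1E_{i,i+1}=0$ for $i\ne0$ and $1E_{01}^2=0$. Indeed, this is the usual presentation of the fundamental representations $\bigwedge^N\C^{2N}$ of ${\mathfrak{sl}}_{2N}$ (\cite[21.4]{Humphreys}), and $\Lambda$ is their union. By (\ref{serre}) there is a homomorphism of modules $\theta$ with $\theta(1)=e_*$. Since $S_{\alpha,k}$ is separated from $\theta(g)$ for $\alpha\notin\Z r$, it has all the stated properties.
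\end{proof}

\section{The Poincar\'e series and the Newton algorithm}\label{sec3}

For an irrational $r<\rho(f)$ put
$$
F_f(r)=\sum_{|\lambda|=n}\langle\theta(s_\lambda)\rangle_r\;s_\lambda ,
$$
so that $(F_f(r),g)=\langle\theta(g)\rangle_r$. Let $J\subset(-\infty,\rho(f))$ be an interval without fractions with denominators $\le n$. The contents of $\lambda$ form a segment of at most $n$ integers which contains $0$. For $r\in J$ the corresponding vertices $ir$ are different, and the only arrows between them are $ir\to(i+1)r$. Apply Lemma~\ref{lem1}, moving the jump $ir$ by $i\eps$; the filtrations of the spaces $M_\alpha$ are then trivial. It shows that the domain of integration and the integrand do not depend on $r\in J$, while the degree changes by $-\kappa(\lambda)\eps$. Thus
\begin{equation}\label{flow}
F_f(r')=\nabla^{r-r'}F_f(r)\qquad\mbox{for irrational } r,r'\in J.
\end{equation}
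Passing to the limit in the exponents of $t$, we define $F_f(r)$ for a rational $r\le\rho(f)$ as the limit from the left. If $r<\rho(f)$, one also has the limit from the right $F_f(r+0)$.

Let $r=b/a\le\rho(f)$ with coprime $a>0$ and $b$. Then $Q_r$ without $*$ is a union of cycles of length $a$. Let $Y$ be the composition of $a$ consecutive arrows; on $\gr L$ it is induced by the element $x^{-b}y^a$ of $V$, also denoted by $Y$. Let $T_{\alpha,k}$ be the characteristic function of the $k$-dimensional representations which are generated by one vector at the vertex $\alpha$ and on which $Y$ has only one eigenvalue. Put $T_k=\sum_{j=0}^{a-1}T_{j/a,k}$.

\begin{proposition}\label{prop1}
For $k_1+\ldots+k_l=n$ and for small $0<\delta_1<\ldots<\delta_l$ one has
\begin{equation}\label{power}
\left(F_f(r),p_{k_1}\cdots p_{k_l}\right)=
\prod_{i=1}^l t^{-k_i\delta_i}\left(1-t^{k_i/a}\right)\cdot
\left\langle e_*\cdot T_{k_1}^{\delta_1}\cdots T_{k_l}^{\delta_l}\right\rangle_r .
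\end{equation}
If $r<\rho(f)$, then $F_f(r+0)=F_f(r)$.
\end{proposition}

\begin{proof}
Let $r'=r+\eps<\rho(f)$ be irrational, with $|\eps|$ much smaller than $\delta_1$ and than the differences of the numbers $\delta_i$. In $\HH_{r'}$ put $S_k=\sum_{j=0}^{a-1}S_{j/a,k}$. All the exponents of $t$ below are close to multiples of $1/a$. We write $A\doteq B$ if $A$ and $B$ coincide after the exponents are rounded to these multiples. Rounding turns $F_f(r')$ into $F_f(r)$ if $\eps<0$, and into $F_f(r+0)$ if $\eps>0$.

Let $1\le j\le l$, $k=k_j$, $g=p_{k_{j+1}}\cdots p_{k_l}$ and $\phi=\theta(g)\cdot S_{k_1}^{\delta_1}\cdots S_{k_{j-1}}^{\delta_{j-1}}$. Apply Lemma~\ref{lem2} to $\psi=S_k$ on the interval $\delta_j-1/a<\xi\le\delta_j$. One has $S_k^{\xi-1/a}=S_k^\xi$. The increments occur only near the points $0,\delta_1,\ldots,\delta_{j-1}$, where $t^{-k\xi}\doteq1$. Therefore
$$
\left(1-t^{k/a}\right)\left\langle\phi\cdot S_k^{\delta_j}\right\rangle_{r'}\doteq
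\sum_{\alpha\in\R/\Z}\left\langle[\phi,S_{\alpha,k}]\right\rangle_{r'} .
$$
Expand the commutator by the Leibniz rule. By (\ref{fock}), the term which comes from $\theta(g)$ replaces it by $\theta(gp_k)$. By (\ref{comm}), the term which comes from $S_{k_i}^{\delta_i}$ replaces it by
$S_{k_i+k}^{\delta_i}-S_{k_i+k}^{\delta_i-k\eps}$. While the shift moves from $\delta_i$ to $\delta_i-k\eps$, this factor stays separated from the other ones. By Lemma~\ref{lem2} such a term is zero after rounding. Thus the right hand side is $\doteq\langle\theta(gp_k)\cdot S_{k_1}^{\delta_1}\cdots S_{k_{j-1}}^{\delta_{j-1}}\rangle_{r'}$. Doing this for $j=l,\ldots,1$, we get
\begin{equation}\label{strings}
\left(F_f(r'),p_{k_1}\cdots p_{k_l}\right)\doteq
\prod_{i=1}^l\left(1-t^{k_i/a}\right)\cdot
\left\langle e_*\cdot S_{k_1}^{\delta_1}\cdots S_{k_l}^{\delta_l}\right\rangle_{r'} .
\end{equation}

Now pass from $r'$ to $r$ by Lemma~\ref{lem1}, keeping the first vertex of each string fixed. Different strings lie over different cycles of $Q_r$, and none of these cycles contains $0$. So each $S_{\alpha,k}$ in (\ref{strings}) is replaced by a function of a $k$-dimensional representation $M$ of one cycle. Its value is the Euler characteristic of the space of those filtrations of $M$ from Lemma~\ref{lem1} which have the jumps $j\eps$ at the vertices $\alpha+jr$, $0\le j<k$, and whose associated graded object is a string. Let $M^{(j)}$ be the term of index $j\eps$.

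Let $\eps>0$. The terms $M^{(j)}$ decrease, $y$ maps each of them into the next one, and the maps between consecutive quotients are isomorphisms. Such a filtration exists exactly if $M$ is generated by a vector from $M_\alpha$ and $y$ is nilpotent. Then it is unique: $M^{(j)}=y^jM$.

Let $\eps<0$. The terms increase. The term $M^{(0)}$ is a line $\C v\subset M_\alpha$, and $M^{(j)}$ is spanned by $v,yv,\ldots,y^jv$. So the filtrations correspond to the lines in $M_\alpha$ which generate $M$. If there are any, they form the variety $A^\times/\C^*$, where $A$ is the image of $\C[Y]$ in ${\rm End}\,M$. This variety is the product of an affine space and of $(\C^*)^{q-1}$, where $q$ is the number of different eigenvalues of $Y$. Hence the function is $T_{\alpha,k}$. This proves (\ref{power}), since all the exponents in it are multiples of $1/a$.

If $r<\rho(f)$, all the eigenvalues $x^{-b}\eta_i^a$ of $Y$ on $V$ have positive order. Then $Y$ is nilpotent on each $\gr L$, and both signs of $\eps$ give the same integral.
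\end{proof}

Let us recall a step of the Newton algorithm. Assume that $\rho=\rho(f)$ is finite, and write $\rho=b/a$ in lowest terms. Group the roots $\eta$ according to the value of $x^{-b}\eta^a$ at $x=0$. This gives a factorization
$$
f=f_0f_1\cdots f_m ,
$$
where $f_0$ (possibly equal to $1$) corresponds to the value $0$, and $f_1,\ldots,f_m$ correspond to different non-zero values $c_1^a,\ldots,c_m^a$.

Let $i\ge1$ and $V_i=\C((x))[y]/(f_i)$. The subring $\C[[x]][Y]$ of $V_i$ is complete and local. Its maximal ideal contains a unique element $y_1$ with $(c_i+y_1)^a=Y$. The $a$-th power of $y/(c_i+y_1)$ is $x^b$. Since $a$ and $b$ are coprime, a Laurent monomial $x_1$ in $x$ and $y/(c_i+y_1)$ satisfies
\begin{equation}\label{newton}
x=x_1^a,\qquad y=x_1^b(c_i+y_1).
\end{equation}
Thus $V_i=\C((x_1))[y_1]/(\widetilde f_i)$ for a Weierstrass polynomial $\widetilde f_i(x_1,y_1)$ of degree $n_i=(\deg f_i)/a$. Put $n_0=\deg f_0$ and $P_1=1$.

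\begin{theorem}\label{theo1}
One has $P_f|_{t=0}=h_n$, and the coefficient of $s_{(n)}=h_n$ in $P_f$ is $1$. If $f=y^n$, then $P_f=h_n$. Otherwise
\begin{equation}\label{rec}
\nabla^{-\rho}P_f=\left(\nabla^{-\rho}P_{f_0}\right)\cdot\prod_{i=1}^m\psi_a\left(P_{\widetilde f_i}\right),
\end{equation}
and $\nabla^{-\rho}P_{f_0}$ is the sum of $h_{n_0}$ and of terms with positive powers of $t$.
\end{theorem}

\begin{proof}
1) Let us show that $F_f(0)=P_f$. Apply Lemma~\ref{lem1} with $r=\eps=0$ and all $\omega_i=0$ to the right hand side of (\ref{power}). It becomes
$$
\prod_{i=1}^l\left(1-t^{k_i}\right)\int t^{\dim L/R}\,N(L/xL)\,d\chi ,
$$
where $L$ runs through the $y$-invariant lattices which contain $1$. Here $N(M)$ is the Euler characteristic of the space of flags of $\C[y]$-submodules of $M$ whose consecutive quotients are Jordan blocks of the sizes $k_1,\ldots,k_l$. Let $M$ have the Jordan type $\mu$, and let a torus act on it by rescaling its blocks. A fixed flag amounts to a distribution of the numbers $k_i$ among the blocks with the sums $\mu_1,\mu_2,\ldots$ Hence $N(M)=(h_{\mu_1}h_{\mu_2}\cdots,p_{k_1}\cdots p_{k_l})$. By (\ref{subst}), $u_k$ is obtained from $h_k$ by the substitution $p_j\mapsto(1-t^j)p_j$. So
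$$
\prod_i\left(1-t^{k_i}\right)N(M)=(u_{\mu_1}u_{\mu_2}\cdots,p_{k_1}\cdots p_{k_l}).
$$
Finally, consider the $\C((x))$-bilinear form on $V$ given by the coefficient of $y^{n-1}$ in the product. The operator $y$ is self-adjoint and the lattice $R$ is self-dual. Duality identifies the lattices $L$ with the ideals $I\subset R$ of finite colength. It preserves the Jordan type, and $\dim L/R=\dim R/I$. Thus $F_f(0)=P_f$.

2) By (\ref{flow}) and Proposition~\ref{prop1},
\begin{equation}\label{twist}
F_f(r)=\nabla^{-r}P_f\qquad\mbox{for all real } r \mbox{ with } 0\le r\le\rho(f).
\end{equation}
The left hand side has no negative powers of $t$. So the coefficient of $s_\lambda$ in $P_f$ has order at least $r\kappa(\lambda)$ for all these $r$. The function $\theta(h_n)=[\ldots[[e_*,e_0],e_1],\ldots,e_{n-1}]$ is the characteristic function of the representation of this dimension generated by $M_*$. It is non-zero on $\gr L$ only if the classes of $1,y,\ldots,y^{n-1}$ form a basis, that is for $L=L^0$. So the coefficient of $h_n$ is $1$. Since $\rho(f)>0$, $\rho(y^n)=\infty$ and $\rho(f_0)>\rho$, this proves all the statements except (\ref{rec}).

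3) Let $r=\rho$. The idempotents of the decomposition $V=V_0\times\cdots\times V_m$ lie in the ring $\C[[x]][Y]$, which preserves each lattice of a $\rho$-filtration. Hence a $\rho$-filtration of $V$ is the same as a collection of $\rho$-filtrations of the spaces $V_i$. The smallest filtrations correspond to each other, so the degrees add up. The functions $T_k$ are supported on representations with one eigenvalue of $Y$. Therefore in (\ref{power}) the part of $\gr L$ on each of the $l$ cycles comes from a single $V_i$. We get
$$
\left(F_f(\rho),p_{k_1}\cdots p_{k_l}\right)=
\sum_{A_0\sqcup\ldots\sqcup A_m=\{1,\ldots,l\}}\ \prod_{i=0}^m\Bigl(F_{f_i}(\rho),\prod_{j\in A_i}p_{k_j}\Bigr).
$$
The power sums are primitive for the coproduct dual to the product of $\Lambda$. So this means that $F_f(\rho)=\prod_iF_{f_i}(\rho)$.

4) Let $i\ge1$ and let $L$ be a $\rho$-filtration of $V_i$. The elements $Y$ and $c_i+y_1$ are units of $\C[[x]][Y]$. Hence $yL_\alpha=L_{\alpha+\rho}$, $x_1L_\alpha=L_{\alpha+1/a}$ and $y_1L_\alpha\subset L_\alpha$. So $\widetilde L_\alpha=L_{\alpha/a}$ is a $0$-filtration for $\widetilde f_i$. By (\ref{newton}), each $0$-filtration is obtained in this way. The degree is preserved, as it is the mean value of the periodic function $\dim L_\alpha/L^0_\alpha$.

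The part of $\gr L$ on the cycle through $\delta$ consists of $a$ copies of the space $\widetilde M_{a\delta}$ joined by isomorphisms, and $Y$ acts on it as $(c_i+y_1)^a$ with a nilpotent $y_1$. This part is generated by one vector at a given vertex if and only if $\widetilde M_{a\delta}$ is a cyclic $\C[y_1]$-module. Thus $T_k^\delta$ vanishes on it unless $a$ divides $k$, and $T_{ak}^\delta$ is $a$ times the function $T_k^{a\delta}$ for $\widetilde f_i$. By (\ref{power}), $F_{f_i}(\rho)$ is a polynomial in $p_a,p_{2a},\ldots$, and
$$
\left(F_{f_i}(\rho),p_{ak_1}\cdots p_{ak_l}\right)=a^l\left(F_{\widetilde f_i}(0),p_{k_1}\cdots p_{k_l}\right).
$$
Since $(p_{ak},p_{ak})=a\,(p_k,p_k)$, this says that $F_{f_i}(\rho)=\psi_a(F_{\widetilde f_i}(0))=\psi_a(P_{\widetilde f_i})$. Together with 3) and (\ref{twist}) this gives (\ref{rec}).
\end{proof}

\section{Topology of plane curves}\label{sec4}

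We say that two Weierstrass polynomials have the same {\it type\/} if there is a bijection between their roots, counted with multiplicities, which preserves the numbers $\ord(\eta_i-\eta_j)$ and the partition of the roots into branches. The type is equivalent to the following data: the multiplicities of the branches in $f$, their characteristic exponents with respect to $x$, and their orders of contact. By the classical theory (see, e.~g., \cite{Wall}), it is the same as the embedded topological type of the curve $\{xf=0\}$, with the multiplicities of the branches and with the line $\{x=0\}$ marked. In particular it determines the topological type of $\{f=0\}$. If the line is transversal to this curve, the two are equivalent.

Let $P_f^{(3)}$ be the result of the substitution $z_4=z_5=\ldots=0$ in $P_f$. This substitution kills the functions $s_\lambda$ with more than three rows and leaves the other ones linearly independent. So the operators $\nabla^r$ and $\psi_a$ act on symmetric polynomials in three variables, and (\ref{rec}) holds for $P^{(3)}$. The following fact is well known for $a=1$.

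\begin{lemma}\label{lem4}
For $k,a\ge1$ the polynomial $h_k(z_1^a,z_2^a,z_3^a)$ is irreducible over $\C$.
\end{lemma}

\begin{proof}
It is enough to show that it defines a non-singular projective curve. Its restriction to $z_3=0$ is $(z_1^{a(k+1)}-z_2^{a(k+1)})/(z_1^a-z_2^a)$ and has no multiple factors. So there are no singular points on the coordinate lines. Outside of them the map $z_i\mapsto z_i^a$ is a local isomorphism, and we may assume that $a=1$. Differentiating $\sum h_kU^k=\prod(1-z_iU)^{-1}$, one gets
$$
\sum_{i=1}^3\partial_ih_k=(k+2)h_{k-1},\qquad
\partial_ih_k=h_{k-1}+z_i\,\partial_ih_{k-1}.
$$
Thus a critical point of $h_k$ with $z_1z_2z_3\ne0$ is a critical point of $h_{k-1}$, and so on down to $h_1$. But $h_1$ has no critical points.
\end{proof}

\begin{theorem}\label{theo2}
For Weierstrass polynomials $f$ and $f'$, not necessarily reduced, the following conditions are equivalent:
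\begin{enumerate}
\item[{\rm(a)}] $f$ and $f'$ have the same type;
\item[{\rm(b)}] $P_f=P_{f'}$;
\item[{\rm(c)}] $P_f^{(3)}=P_{f'}^{(3)}$.
\end{enumerate}
In particular, $P_f^{(3)}(t;z_1,z_2,z_3)$ determines the topological type of the curve $\{f=0\}$.
\end{theorem}

\begin{proof}
A change $y\mapsto y+\varphi(x)$ with $\varphi(0)=0$ affects neither the type nor the series (\ref{defP}). If all the roots of $f$ coincide, such a change turns $f$ into $y^n$, and $P_f=h_n$.

Otherwise we first make the sum of the roots equal to zero. Then $\eta_i=\frac1n\sum_j(\eta_i-\eta_j)$, and so
$$
\rho=\rho(f)=\min_{i,j}\ord(\eta_i-\eta_j).
$$
Let $\rho=b/a$ in lowest terms. If $a=1$, we also add a generic multiple of $x^b$ to $y$; after that $f_0=1$ and $m\ge2$. If $a>1$, then $m\ge1$. In both cases the degrees $n_0,n_1,\ldots,n_m$ are smaller than $n$. (By induction, (\ref{rec}) now shows that $P_f$ is a polynomial in $t$.)

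The type of $f$ is equivalent to the collection
\begin{equation}\label{data}
\rho,\quad\mbox{the type of } f_0,\quad\mbox{the unordered list of the types of }\widetilde f_1,\ldots,\widetilde f_m .
\end{equation}
Indeed, the roots of $f_i$ are the series $x_1^b(c_i+\widetilde\eta(x_1))$, where $\widetilde\eta$ is a root of $\widetilde f_i$ and $x_1$ is an $a$-th root of $x$. They form $a$ blocks according to the choice of $x_1$. The roots of $f_0$ form one more block. For roots from different blocks the order of the difference is $\rho$. Inside a block of $f_i$, $i\ge1$, it is $\rho+\frac1a\ord_{x_1}(\widetilde\eta-\widetilde\eta')$. The branches of $f_i$ correspond to the branches of $\widetilde f_i$, and each of them meets all the $a$ blocks. So (\ref{data}) determines the type. Conversely, the type gives $\rho$ and the blocks. For $a>1$ the block of $f_0$ is the only one which contains all the roots of a branch. The other blocks give the types of the polynomials $\widetilde f_i$.

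Therefore (a) implies (b), by (\ref{rec}) and induction on $n$. Obviously (b) implies (c). It remains to recover the type from $P_f^{(3)}$. The number $n$ is the degree of $P_f^{(3)}$ in the variables $z_i$, and we use induction on it. We have:

\noindent 1) to decide whether all the roots coincide and, if they do not, to find $\rho$;

\noindent 2) to find the factors in the right hand side of (\ref{rec});

\noindent 3) to find which of them corresponds to $f_0$.

Let us start with 1). Write $P_f^{(3)}=\sum C_\lambda(t)s_\lambda$, where $\lambda$ has at most three rows. Assume that not all the roots coincide. By Theorem~\ref{theo1}, the polynomial $G=\nabla^{-\rho}P_f^{(3)}$ has no negative powers of $t$, and
$$
G|_{t=0}=h_{n_0}(z_1,z_2,z_3)\prod_{i=1}^mh_{n_i}(z_1^a,z_2^a,z_3^a).
$$
This is not $h_n$: either there are at least two non-constant factors, or it is a polynomial in $z_1^a,z_2^a,z_3^a$ with $a>1$. Hence $\ord_tC_\lambda\ge\rho\kappa(\lambda)$ for all $\lambda$, with equality for some $\lambda\ne(n)$. Thus the roots coincide if and only if $P_f^{(3)}=h_n$, and otherwise
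$$
\rho=\min_{\lambda\ne(n)}\frac{\ord_tC_\lambda}{\kappa(\lambda)}\,.
$$
So we know $\rho$, $a$ and $G$.

Let us pass to 2). Each non-constant factor in the right hand side of (\ref{rec}) is a form in $z_1,z_2,z_3$ over the discrete valuation ring $\C[[t^{1/a}]]$. It is monic in $z_1$, because the coefficient of $z_1^k$ in a symmetric form of degree $k$ is its coefficient of $s_{(k)}$. Its reduction at $t=0$ is irreducible by Lemma~\ref{lem4}. By the Gauss lemma the form itself is irreducible over the field $\C((t^{1/a}))$. So these factors are precisely the irreducible factors of $G$ monic in $z_1$, counted with multiplicities, and they are determined by $G$.

Finally consider 3). If $a=1$, then $f_0=1$. If $a>1$, the factors with $i\ge1$ are polynomials in $z_1^a,z_2^a,z_3^a$. The factor which corresponds to $f_0\ne1$ is not such a polynomial, since its reduction is $h_{n_0}$. So it is recognized.

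Applying $\nabla^\rho$ to this factor and $\psi_a^{-1}$ to the other ones, we get $P^{(3)}_{f_0}$ and the unordered list of the polynomials $P^{(3)}_{\widetilde f_i}$. By the induction hypothesis they determine the types of $f_0$ and of $\widetilde f_i$. This gives the collection (\ref{data}), and hence the type of $f$.
\end{proof}

A finite collection of plane divisorial valuations is described by the curve formed by two generic curvettes for each of them. So Theorem~\ref{theo2} also gives a complete invariant of such collections, up to the order of the valuations.

\section{The characters of algebraic braids}\label{sec5}

Let $f$ be reduced and convergent. When $x$ goes around a small circle, the roots $\eta_i(x)$ form a braid $\beta_f$ on $n$ strands whose closure is the link of the curve. Let $w\in{\mathfrak S}_n$ be the corresponding permutation of the roots, and let
$$
\Omega=\sum_{i<j}\ord(\eta_i-\eta_j)\,\bigl(1-(i\,j)\bigr)\ \in\ \Q[{\mathfrak S}_n].
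$$
The element $\Omega$ commutes with $w$. For $t>0$ put $t^\Omega=\exp(\Omega\log t)$. Let $W_\lambda$ be the irreducible representations of ${\mathfrak S}_n$. Let $\chi_\lambda$ be the corresponding characters of the Hecke algebra, normalized so that the standard generators of the braid group have the eigenvalues $1$ and $-t$.

\begin{proposition}\label{prop2}
One has
$$
P_f=\sum_{|\lambda|=n}\tr\left(w\,t^\Omega\,|\,W_\lambda\right)s_\lambda
=\sum_{|\lambda|=n}\chi_\lambda(\beta_f)\,s_\lambda .
$$
\end{proposition}

\begin{proof}
For a permutation $\sigma$ with cycles of lengths $k_1,\ldots,k_l$ put $\cyc\sigma=p_{k_1}\cdots p_{k_l}$, and extend this linearly. By the Frobenius formula, the middle term is $Z_f=\cyc(wt^\Omega)$. It equals $P_f$ for $n=1$, and it is not affected by the changes of $y$ used in Section~\ref{sec4}. So it is enough to check (\ref{rec}) for $Z_f$.

The central element $\sum_{i<j}(1-(i\,j))$ acts on $W_\lambda$ as $\kappa(\lambda)$. Therefore $\nabla^{-\rho}Z_f=\cyc(wt^{\Omega'})$, where $\Omega'$ has the coefficients $\ord(\eta_i-\eta_j)-\rho$. They vanish for roots from different blocks. Hence $\nabla^{-\rho}Z_f=\prod_{i=0}^m\nabla^{-\rho}Z_{f_i}$.

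Now let $f=f_i$, $i\ge1$. Identify one block with the set of roots of $\widetilde f_i$, and let $\widetilde w$ and $\widetilde\Omega$ be defined by $\widetilde f_i$. The permutation $w$ moves the $a$ blocks cyclically, and $w^a$ acts on the chosen one as $\widetilde w$. The element $t^{\Omega'}$ is the product of the commuting elements $w^jt^{\widetilde\Omega/a}w^{-j}$, $0\le j<a$. Since $\cyc$ is a trace, they can be moved one by one to the chosen block, and $\cyc(wt^{\Omega'})=\cyc(wt^{\widetilde\Omega})$. For a permutation $\sigma$ of this block, the cycles of $w\sigma$ are $a$ times as long as those of $\widetilde w\sigma$. Thus $\nabla^{-\rho}Z_{f_i}=\psi_a(Z_{\widetilde f_i})$. This proves the first equality.

For the second one we use the theorem of Kohno \cite{Kohno}. For a small $\hbar$, the monodromy representation of the braid group defined by the flat equivariant connection
$$
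d\Psi=\hbar\sum_{i<j}\bigl(1-(i\,j)\bigr)\Psi\;d\log(y_i-y_j),\qquad\Psi\in W_\lambda,
$$
has the character $\chi_\lambda$ with $t=\exp(2\pi\sqrt{-1}\,\hbar)$. On the path $y_i=\eta_i(x)$, $|x|=\eps$, this equation becomes $d\Psi=\hbar(\Omega+o(1))\Psi\,dx/x$, uniformly as $\eps\to0$. The trace of the monodromy does not depend on $\eps$. So it is equal to its limit $\tr(w^{\pm1}t^\Omega\,|\,W_\lambda)$, where the sign depends on conventions. The sign does not matter, because $w$ is orthogonal and $\Omega$ is symmetric in a real orthonormal basis of $W_\lambda$.
\end{proof}

\begin{corollary}
The polynomials $\chi_\lambda(\beta_f)$ for the diagrams $\lambda$ with at most three rows determine the topological type of the curve $\{f=0\}$.
\end{corollary}

The eigenvalues of $\Omega$ lie between $0$ and $2\sum_{i<j}\ord(\eta_i-\eta_j)$, which is the order of the discriminant of $f$. So this order bounds the degree of $P_f$ in $t$, and ideals of greater colength add no information.

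By \cite{Jones}, the HOMFLY polynomial of the link is obtained, up to normalization, from $\sum\chi_\lambda(\beta_f)s_\lambda$ by the substitution $p_k=(1-v^k)/(1-t^k)$. This substitution sends each $u_k$ to $1-v$. Thus Proposition~\ref{prop2} specializes to the formula conjectured in \cite{OS} and proved in \cite{Maulik}.

\section{Unknotted links with the same first characters}\label{sec6}

The last section of \cite{Sym} contains two topologically different curves with smooth branches and with equal zeta functions. The zeta function is read from the Burau representation, which corresponds to the diagram $(n-1,1)$. One could hope that a few next diagrams are enough to determine the topology. This is not so.

\begin{proposition}\label{prop3}
For each $d\ge1$ there are two topologically different reduced curves $\{f=0\}$ and $\{f'=0\}$, with the same number $n$ of branches, all of them smooth and transversal to $\{x=0\}$, such that their zeta functions coincide and
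$$
\chi_\lambda(\beta_f)=\chi_\lambda(\beta_{f'})\qquad\mbox{for all }\lambda\mbox{ with }\lambda_1\ge n-d .
$$
\end{proposition}

\begin{proof}
For $1\le i<j\le D$ let $g_{ij}=y(y-x^i)(y-x^j)$. The degree of $P_{g_{ij}}$ in $t$ is at most $6D$. Put $z_1=1$ and consider $\log P_{g_{ij}}$ modulo the terms of degree greater than $d$ in $z_2,z_3,\ldots$ This is a symmetric function of degree at most $d$ whose coefficients are polynomials in $t$ of degree at most $6dD$. Such functions form a $\Q$-vector space of dimension $O(D)$, while there are $\binom D2$ pairs $(i,j)$. So, for a large $D$, the truncated logarithms satisfy a non-trivial linear relation with integer coefficients whose sum is zero. In other words, there are two different unordered lists $g_1,\ldots,g_N$ and $g'_1,\ldots,g'_N$ of the polynomials $g_{ij}$ such that $\prod P_{g_k}-\prod P_{g'_k}$ has no terms of degree at most $d$ in $z_2,z_3,\ldots$ With $n=3N$, this difference is a combination of the functions $s_\lambda$ with $\lambda_1<n-d$.

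Put $f=\prod_{k=1}^Nx^3g_k(x,y/x-k)$ and define $f'$ in the same way. By (\ref{rec}), $P_f=\nabla\prod P_{g_k}$ and $P_{f'}=\nabla\prod P_{g'_k}$. Proposition~\ref{prop2} gives the equality of the characters.

The branches of $\{f=0\}$ are divided into $N$ triples according to their tangent lines. In a triple which comes from $g_{ij}$ the intersection multiplicities are $i+1$, $i+1$, $j+1$. So the topological type determines the list, and the two curves are topologically different.

By the formula of A'Campo \cite{ACampo}, the zeta function of $f$ is
$$
(1-t^n)^{N-2}\prod\left(1-t^{n+3i}\right)\left(1-t^{n+i+2j}\right),
$$
where the product is taken over the list. By Proposition~\ref{prop2}, the linear term of $\log P_{g_{ij}}$ is $(1+t^{3i}+t^{i+2j})(z_2+z_3+\ldots)$. Since $d\ge1$, the numbers $3i$ and $i+2j$ form the same multiset for both lists. Hence the zeta functions coincide.
\end{proof}

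\end{document}
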